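# Long time asymptotics of heat kernels on coverings of the punctured plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the heat kernel on an arbitrary covering of the Euclidean plane with $N\ge2$ punctures and express its leading term as $t\to\infty$ through a harmonic measure. This yields exact asymptotics on every non-amenable regular covering and on the homology covering. In particular, a planar Brownian loop of duration $t$ is contractible with probability asymptotic to $C(\log t)^{-3}$, where $C$ is given by an Eisenstein series.

## 1. Introduction

The way in which a Brownian path is entangled with finitely many points of the plane is described by heat kernels on coverings of the punctured plane. For one point the kernel is explicit. It underlies Spitzer's winding law [Sp] and Edwards' model of an entangled ring polymer [E], and it shows that a loop of duration $t$ is contractible with probability asymptotic to $2/\log t$.

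For $N\geq2$ points the fundamental group is not abelian, and much less is known. The joint limit law of the winding numbers was found by Pitman and Yor [PY]. Lyons and McKean [LM] and McKean and Sullivan [MS] proved that the homology covering is transient for $N=2$. Also for $N=2$, the weight of a homotopy class is given by a scattering series [St, GTH], which converges rapidly for short times. The limit of many random punctures is studied in [Sa]. To our knowledge, even the order of the probability that a long loop is contractible has not been determined.

Related results do not cover this question. Twisting by a fixed character gives a magnetic operator, whose decay is governed by the total flux [Ko, Kr, GK, CDY]. Manifolds with finitely many parabolic ends are treated in [GIS]. Over a compact base, exact asymptotics are known for abelian coverings [Lo, KS, GI], nilpotent coverings [Ka], and universal coverings in negative curvature [LL]. Geng and Iyer [GI], who work over a compact base, single out non-abelian winding and non-amenable coverings as the hard open case.

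In this paper we settle the problem for the punctured plane. We show that for every $N\ge2$ each homotopy class has probability of exact order $(\log t)^{-3}$, and we compute the constant. For instance, a loop rooted at the midpoint of two punctures satisfies

$$\mathbb P(\text{the loop is contractible})\sim\frac{16\pi^2\,\mathcal K}{(\log t)^3},\qquad t\to\infty, \tag{1.1}$$

where $\mathcal K=0.9159\ldots$ is Catalan's constant. We also obtain local limit theorems for the winding numbers, whose form changes at $N=3$.

These results follow from one formula, valid for all coverings. Outside a disc a covering is a union of cones, on which the resolvent is given by Bessel functions of order $\nu\ge0$. Only the orders of size about $1/\log t$ contribute to the leading term, and we treat them simultaneously without decomposing the deck group.

The results are stated in Section 3. Sections 4 and 5 contain the analysis of the resolvent, and the proofs are completed in Section 6.

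## 2. Preliminaries

Let $\Omega=\mathbb C\setminus\{a_1,\dots,a_N\}$ with $N\ge2$. Let $\varpi:X\to\Omega$ be a connected covering, equipped with the lifted Euclidean metric. We denote by $H$ the Friedrichs extension of $-\Delta$ on $C_0^\infty(X)$ and by $p_t(x,y)$ the kernel of $e^{-tH}$.

Brownian motion, taken with generator $\Delta$, avoids the punctures, and its lift has transition density $p_t$. Hence

$$4\pi t\,e^{|\varpi x-\varpi y|^2/4t}\,p_t(x,y) \tag{2.1}$$

is the probability that a Brownian bridge of duration $t$ from $\varpi x$ to $\varpi y$, lifted from $x$, ends at $y$. In particular $p_t\le1/(4\pi t)$.

For large $r$ the set $\{|\varpi|=r\}$ is a disjoint union of lines and circles, which we parametrize by the polar angle $\theta$. Let $\omega_r^x$ be the density, with respect to $d\theta$, of the point where Brownian motion started at $x$ first hits this set. Put

$$Q_r(x,y)=\int\omega^x_r\,\omega^y_r\,d\theta .$$

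We call the components $E$ of $\{|\varpi|>\max_j|a_j|\}$ the *ends* of $X$, and define

$$h_E(x)=\lim_{r\to\infty}\ \log r\int_E\omega_r^x\,d\theta,\qquad \mathcal E(x,y)=\sum_Eh_E(x)h_E(y).$$

The limit exists in $(0,\infty]$, see (4.2).

### 2.1. Notation

If $X$ is regular, $G$ denotes its deck group, $g_\infty\in G$ the class of a large circle, and $k\in\{1,2,\dots,\infty\}$ the order of $g_\infty$. Every end then has $k$ sheets. We write $\mathbb H$ for the upper half-plane and $f\sim g$ for $f/g\to1$. The letters $C,c$ denote positive constants.

## 3. Main results

### 3.1. Arbitrary coverings

**Theorem 3.1.** *There are $C$ and $t_0$, depending only on the punctures and on $\varpi x,\varpi y$, such that for all $t\ge t_0$*

$$\big|2t\,p_t(x,y)-Q_{\sqrt t}(x,y)\big|\le C\,\frac{\log\log t}{\log t}\;Q_{\sqrt t}(x,x)^{1/2}\,Q_{\sqrt t}(y,y)^{1/2}.$$

*Moreover, $p_t(x,y)\sim Q_{\sqrt t}(x,y)/2t$ for fixed $x,y\in X$.*

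### 3.2. Regular coverings

**Theorem 3.2.** *Let $X$ be regular and $x,y\in X$. Then, with limits in $(0,\infty]$,*

$$\lim_{t\to\infty}t(\log t)^3p_t(x,y)=\frac{2\pi}{3}\,\mathcal E(x,y)\qquad\text{if }k=\infty, \tag{3.1}$$

$$\lim_{t\to\infty}t(\log t)^2p_t(x,y)=\frac1{\pi k}\,\mathcal E(x,y)\qquad\text{if }k<\infty. \tag{3.2}$$

*Moreover:*

1. *If $G$ is non-amenable, then $\mathcal E(x,y)<\infty$.*
2. *If $G$ is not virtually nilpotent and $k<\infty$, then $\mathcal E(x,y)<\infty$.*
3. *If $G$ is not virtually nilpotent and $k=\infty$, then $p_t(x,y)=t^{-1}(\log t)^{-3+o(1)}$.*

We realize the universal covering as a holomorphic map $\varpi:\mathbb H\to\Omega$ with Fuchsian deck group $G$. We normalize it so that $\varpi(\tau)\to\infty$ as $\operatorname{Im}\tau\to\infty$, and so that the stabilizer $G_\infty$ of this cusp is generated by $\tau\mapsto\tau+1$.

**Corollary 3.3.** *Let $\tau,\tau'\in\mathbb H$. The probability that a Brownian bridge of duration $t$ from $\varpi\tau$ to $\varpi\tau'$ is homotopic in $\Omega$ to the projection of a path from $\tau$ to $\tau'$ is asymptotic to*

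$$\frac{32\pi^4}{3(\log t)^3}\sum_{g\in G_\infty\backslash G}\operatorname{Im}(g\tau)\operatorname{Im}(g\tau').$$

*In particular, (1.1) holds.*

For $\tau=\tau'$, that is for contractible loops, the sum is the Eisenstein series of $G$ at $s=2$.

### 3.3. The homology covering

Let $W_t\in\mathbb Z^N$ be the vector of winding numbers of a Brownian loop of duration $t$ rooted at a fixed point of $\Omega$. For $\alpha\in\mathbb R^N$ set

$$|\alpha|=\sum_j|\alpha_j|,\qquad \beta=\sum_j\alpha_j,\qquad \Phi(\alpha)=\Big(\cosh\beta+|\alpha|\,\frac{\sinh\beta}{\beta}\Big)^{-1}.$$

The function $\Phi$ is the characteristic function of the limit law in [PY].

**Theorem 3.4.** *For every $g\in\mathbb Z^N$, as $t\to\infty$,*

$$\mathbb P(W_t=g)\sim\begin{cases}\big(2+\tfrac23\pi^2\big)(\log t)^{-2}&\text{if }N=2,\\[2pt] 4\pi^2\,(\log t)^{-3}\log\log t&\text{if }N=3,\\[2pt] \tfrac83\pi^2\,\mathcal E(x,gx)\,(\log t)^{-3}&\text{if }N\ge4.\end{cases}$$

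*In the last case $x$ is a lift of the root to the homology covering, and $\mathcal E(x,gx)<\infty$. If $N=2$ and $L=\frac12\log t$, then uniformly in $g\in\mathbb Z^2$*

$$L^2\,\mathbb P(W_t=g)=\int_{\mathbb R^2}e^{2\pi i\,g\cdot\alpha/L}\,\Phi(\alpha)^2\,d\alpha+o(1). \tag{3.3}$$

**Remark 3.5.** For $N\ge4$ a long loop with vanishing winding numbers is therefore contractible with probability bounded away from zero. For $N=2,3$ this conditional probability tends to zero.

**Remark 3.6.** Theorem 3.1 and the limits (3.1), (3.2) also apply to all virtually nilpotent deck groups. Among these we evaluate the order of decay only for the homology covering.

## 4. Reduction to the unit circle

A dilation of the plane, with the corresponding change of time, preserves $tp_t$, $Q_{\sqrt t}$ and $h_E$, and shifts $\log t$ by a constant. We therefore assume from now on that the punctures, $\varpi x$ and $\varpi y$ lie in $\{|z|<1/2\}$. Let $L=\frac12\log t$ be large, and put

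$$X_L=\{|\varpi|<e^L\},\qquad X_0=\{|\varpi|<1\},\qquad Y=\{|\varpi|=1\}.$$

We abbreviate $\omega^x=\omega^x_{e^L}$ and $Q=Q_{e^L}$. Unless stated otherwise, the constants in Sections 4 and 5 depend only on the punctures and on $\varpi x,\varpi y$.

The set $\{|\varpi|>1/2\}$ is the product $(1/2,\infty)\times Y$ with metric $dr^2+r^2d\theta^2$. Let $D=(-\partial_\theta^2)^{1/2}$ in $L^2(Y,d\theta)$. Let $V$ be the domain of $D^{1/2}$, with norm $\|(1+D)^{1/2}f\|$. We denote by $V'$ its dual and by $\langle\cdot,\cdot\rangle$ the bilinear pairing.

The trace on $Y$ maps $H_0^1(X)$ boundedly onto $V$. A bounded right inverse is obtained by cutting off $e^{-|\log r|D}f$. The Dirichlet Laplacian $H_0$ of $X_0$ satisfies $H_0\ge4$, because the positive function $\psi=1-|\varpi|^2$ obeys $-\Delta\psi\ge4\psi$.

Consequently every $f\in V$ has an extension $\Pi f$ to $X_0$ of least Dirichlet energy, and $\Pi:V\to H^1(X_0)$ is bounded. Such variational harmonic extensions coincide with those given by Brownian motion [FOT, Section 4.3]. Define $A:V\to V'$ and $F^x\in V'$ by

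$$\langle Af,f'\rangle=\int_{X_0}\nabla\Pi f\cdot\nabla\Pi f',\qquad \langle F^x,f\rangle=(\Pi f)(x).$$

By the mean value property, $\|F^x\|_{V'}\le C$. Finally, let

$$m(\nu)=\frac{\nu}{\sinh L\nu},\qquad n(\nu)=\nu\coth L\nu,\qquad T=A+n(D).$$

Since $A\ge0$, $m\le1/L$ and $n(\nu)\ge\max\{\nu,1/L\}$, we have

$$\|T^{-1}\|_{V'\to V}\le2L,\qquad\|m(D)\,T^{-1}m(D)\|_{L^2\to L^2}\le 1/L. \tag{4.1}$$

**Lemma 4.1.** *The function $w^x=T^{-1}F^x$ is the restriction to $Y$ of the Green function of $X_L$ with pole $x$. Moreover, $\omega^x=m(D)w^x$.*

*Proof.* With $s=\log r$, the part of $X_L$ outside $X_0$ is conformally the cylinder $(0,L)\times Y$. The harmonic function on it with values $v$ at $s=0$ and $f$ at $s=L$ is

$$\frac{\sinh((L-s)D)}{\sinh LD}\,v+\frac{\sinh sD}{\sinh LD}\,f.$$

Its derivative at $s=0$ is $-n(D)v+m(D)f$. Continuing it by $\Pi v$ in $X_0$, we get a function $u$ with $-\Delta u=(Tv-m(D)f)\,d\theta$, a charge carried by $Y$.

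Taking $f=0$ shows that the Green potential of $\varphi\,d\theta$ has trace $T^{-1}\varphi$ on $Y$. Its value at $x$ is thus $\langle w^x,\varphi\rangle$. Taking $v=T^{-1}m(D)f$ shows that the harmonic function in $X_L$ with boundary values $f$ equals $\langle m(D)w^x,f\rangle$ at $x$. ∎

In particular, $w^x$ is positive and increases with $L$ to a limit $w_\infty^x\le\infty$.

On a line, $m(D)$ is the convolution with $L^{-2}\mu(\theta/L)$, where

$$\mu(s)=\frac\pi4\cosh^{-2}\frac{\pi s}2,\qquad\int\mu=1.$$

Hence $m(D)^2$ is the convolution with $L^{-3}M(\theta/L)$, where $M=\mu*\mu$ is continuous and $0<M\le M(0)=\pi/6$. On a circle these kernels are to be periodized. It follows that $L\int_E\omega^x=\int_{Y\cap E}w^x$, and therefore

$$h_E(x)=\int_{Y\cap E}w^x_\infty\,d\theta. \tag{4.2}$$

**Lemma 4.2.** *We have $cL^{-3}\le Q(x,x)\le C$. For fixed $X,x,y$, the ratios of $Q(x,x)$, $Q(x,y)$ and $Q(y,y)$ are bounded as $L\to\infty$.*

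*Proof.* The upper bound follows from (4.1). Choose a simply connected domain in $\Omega\cap\{|z|<2\}$ containing $\varpi x$ and a closed arc of the unit circle, and lift it to $X$. Comparison of Green functions gives $w^x\ge c$ on the lifted arc. Since $M>0$, this implies the lower bound.

The set $X_0$ is connected, so Harnack's inequality gives $w^y\le C(x,y)\,w^x$ and conversely. As $m(D)$ has a positive kernel, the last claim follows. ∎

## 5. Resolvent estimates

Let $\mathcal C$ be the contour formed by the arc $\{|\rho|=1,\ |\arg\rho|\le3\pi/4\}$ and the rays $\{|\rho|\ge1,\ \arg\rho=\pm3\pi/4\}$, oriented upwards. For $\rho\in\mathcal C$ we write

$$\lambda=\rho/t,\qquad\kappa=\sqrt\lambda,\qquad\zeta=\log2+\Gamma'(1)-\tfrac12\log\rho,\qquad\varepsilon=\frac{\log L}{L}.$$

### 5.1. The ends

The $H^1$ solution of $(-\Delta+\lambda)u=0$ in $(1,\infty)\times Y$ with trace $f$ is $K_D(\kappa r)K_D(\kappa)^{-1}f$, where $K_\nu$ is the modified Bessel function. The corresponding Dirichlet-to-Neumann operator is $\Lambda(D)$, with

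$$\Lambda(\nu)=-\kappa K_\nu'(\kappa)/K_\nu(\kappa).$$

For a fixed non-integer flux, threshold expansions of such Bessel kernels are worked out in [GK, Section 5]. Here the expansion must be uniform down to $\nu=0$.

**Lemma 5.1.** *For $\rho\in\mathcal C$ with $|\rho|\le L$, and all $\nu\ge0$,*

$$\Lambda(\nu)=n(\nu)-m(\nu)^2\big(\zeta+r_1(\nu)\big)+r_2(\nu),$$

*where $|r_1|\le C\varepsilon(1+|\zeta|^2)$ and $|r_2|\le CL^{-10}$.*

*Proof.* Note that $|\kappa|\le L^{1/2}e^{-L}$ and $|\zeta|\le C\log L$. By continuity we may assume $\nu>0$.

Suppose first that $\nu\le1/2$, and write $I_\nu(\kappa)=(\kappa/2)^\nu/\Gamma(1+\nu)+R(\nu)$. By the power series of $I_\nu$, the functions $R$ and $\kappa\partial_\kappa R$ are holomorphic in $\nu$ and bounded by $C|\kappa|$ on the complex disc $|\nu|\le3/4$. Their values at $\nu$ and $-\nu$ thus differ by $O(\nu|\kappa|)$. The identity $K_\nu=\pi(I_{-\nu}-I_\nu)/(2\sin\pi\nu)$ now gives

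$$\Lambda(\nu)=\frac{\nu\cosh\nu\ell+O(\nu|\kappa|)}{\sinh\nu\ell+O(\nu|\kappa|)},\qquad \ell=\log\frac2\kappa+\frac1{2\nu}\log\frac{\Gamma(1+\nu)}{\Gamma(1-\nu)}=L+\zeta+O(\nu^2).$$

Since $\operatorname{Re}\ell\ge L/2$, we have $|\sinh\nu\ell|\ge\nu$ and $|\nu\coth\nu\ell|\le C$. Hence $\Lambda(\nu)=\nu\coth\nu\ell+O(|\kappa|)$.

If $\nu\le10\varepsilon$, put $\eta=\ell-L$. Then $\nu\eta$ is small and $n(\nu)\le C\varepsilon$, so that

$$\nu\coth\nu\ell-n(\nu)=-m(\nu)^2\,\frac{\nu^{-1}\sinh\nu\eta}{\cosh\nu\eta+\coth(\nu L)\sinh\nu\eta}=-m(\nu)^2\,\eta\,\big(1+O(\varepsilon|\eta|)\big).$$

This proves the claim in this range.

If $\nu\ge10\varepsilon$, we take $r_1=0$. Both $n(\nu)-\nu$ and $m(\nu)^2\zeta$ are $O(L^{-10})$, so it suffices to prove the same for $\Lambda(\nu)-\nu$. For $\nu\le1/2$ this follows from $\nu\coth\nu\ell-\nu=O(e^{-\nu L})$.

For $\nu\ge1/2$ we use the recurrence relation $\Lambda(\nu)-\nu=\kappa K_{\nu-1}(\kappa)/K_\nu(\kappa)$. Lemma A.1 and the bound $|\lambda+s|\ge c(|\lambda|+s)$, $s\geq 0$, yield

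$$|\Lambda(\nu)-\nu|\le C|\kappa|\,\frac{K_{\nu-1}(|\kappa|)}{K_\nu(|\kappa|)}\le C|\kappa|,$$

because $K_\nu(|\kappa|)$ is an increasing function of $|\nu|$. ∎

### 5.2. The full resolvent

Let $\mathcal R_\lambda$ be the kernel of $(H+\lambda)^{-1}$. By the interior $H^2$ estimate, $x\mapsto\mathcal R_\lambda(x,\cdot)$ is continuous with values in $L^2(X)$. Thus $(H+\rho/t)^{-1}-(H+1/t)^{-1}$ has a continuous kernel, whose value at $(x,y)$ is

$$\Psi(\rho)=\frac{1-\rho}{t}\int_X\mathcal R_{\rho/t}(x,\cdot)\,\mathcal R_{1/t}(y,\cdot).$$

**Proposition 5.2.** *We have $|\Psi(\rho)|\le C|\rho|$ on $\mathcal C$. If in addition $|\rho|\le L$, then*

$$\Psi(\rho)=-\tfrac12\,Q(x,y)\log\rho+O\Big(\varepsilon\,(1+|\log\rho|^2)\,Q(x,x)^{1/2}Q(y,y)^{1/2}\Big).$$

*Proof.* By the spectral theorem, $\|\mathcal R_{\rho/t}(x,\cdot)\|\le C\|\mathcal R_{1/t}(x,\cdot)\|$. Moreover,

$$\|\mathcal R_{1/t}(x,\cdot)\|^2=\int_0^\infty s\,e^{-s/t}p_s(x,x)\,ds\le\frac t{4\pi}.$$

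This proves the first claim.

Now let $|\rho|\le L$. The operator $\Pi_\lambda=\Pi-\lambda(H_0+\lambda)^{-1}\Pi$ solves the Dirichlet problem for $-\Delta+\lambda$ in $X_0$. Define

$$\langle A_\lambda f,f'\rangle=\langle Af,f'\rangle+\lambda\int_{X_0}\Pi_\lambda f\;\Pi f',\qquad\langle F^x_\lambda,f\rangle=(\Pi_\lambda f)(x),\qquad T_\lambda=A_\lambda+\Lambda(D).$$

The bound $H_0\ge4$ and the interior $H^2$ estimate give

$$\|A_\lambda-A\|_{V\to V'}+\|F_\lambda^x-F^x\|_{V'}\le C|\lambda|. \tag{5.1}$$

We first invert $T_\lambda$. Write $m=m(D)$, $Z=\zeta+r_1(D)$ and $S=T-mZm$. Since $\|Z\|\le C(1+|\zeta|)\le C\log L$, a Neumann series and (4.1) give

$$S^{-1}=T^{-1}+T^{-1}m\,Z'\,m\,T^{-1},\qquad Z'=(1-Z\,mT^{-1}m)^{-1}Z=\zeta+O\big(\varepsilon(1+|\zeta|^2)\big),$$

with the error in the operator norm of $L^2(Y)$. In particular $\|S^{-1}\|_{V'\to V}\le CL$. Lemma 5.1 and (5.1) imply $\|T_\lambda-S\|_{V\to V'}\le CL^{-10}$. Hence $T_\lambda$ is invertible, and $T_\lambda^{-1}-S^{-1}=O(L^{-8})$.

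Put $k_\lambda=\langle F^y_\lambda,T_\lambda^{-1}F_\lambda^x\rangle$. By Lemma 4.1 and (5.1),

$$k_\lambda=\langle F^y,T^{-1}F^x\rangle+\zeta\,Q(x,y)+O\big(\varepsilon(1+|\zeta|^2)\|\omega^x\|\|\omega^y\|\big)+O(L^{-8}). \tag{5.2}$$

Next, let $\varphi\in C_0^\infty(X_0)$, and let $f$ be the trace of $u=(H+\lambda)^{-1}\varphi$ on $Y$. In $X_0$ we have $u=(H_0+\lambda)^{-1}\varphi+\Pi_\lambda f$. Testing the equation for $u$ with an extension of $\Pi_\lambda f'$ to $X$ gives

$$\langle T_\lambda f,f'\rangle=\int_{X_0}\varphi\,\Pi_\lambda f'\qquad\text{for all } f'\in V.$$

We thus obtain the usual Krein formula: $k_\lambda$ is the kernel of $(H+\lambda)^{-1}-(H_0+\lambda)^{-1}$ at $(x,y)$.

The kernel of $(H_0+\lambda)^{-1}-(H_0+1/t)^{-1}$ at $(x,y)$ is $O(|\rho|/t)$, again by $H_0\ge4$ and the interior estimate. Therefore

$$\Psi(\rho)=k_{\rho/t}-k_{1/t}+O(|\rho|/t).$$

We insert (5.2), whose first term does not depend on $\rho$. The errors $O(L^{-8})$ are absorbed by means of Lemma 4.2. ∎

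## 6. Time decay

### 6.1. Proof of Theorem 3.1

Since $\int_{\mathcal C}e^\rho\,d\rho=0$, the contour representation of the semigroup reads

$$t\,p_t(x,y)=\frac1{2\pi i}\int_{\mathcal C}e^\rho\,\Psi(\rho)\,d\rho.$$

Differentiating Hankel's formula $\frac1{2\pi i}\int_{\mathcal C}e^\rho\rho^{-s}d\rho=1/\Gamma(s)$ at $s=0$, we find

$$\frac1{2\pi i}\int_{\mathcal C}e^\rho(-\log\rho)\,d\rho=1.$$

In both integrals the part $|\rho|>L$ contributes $O(e^{-L/2})$, which is negligible by Lemma 4.2. On the remaining part we apply Proposition 5.2. This gives the asserted inequality, and the final statement follows from Lemma 4.2. ∎

### 6.2. Proof of Theorem 3.2

Suppose that $k=\infty$. Then every $Y\cap E$ is a line, and by Lemma 4.1

$$L^3Q(x,y)=\sum_E\iint_{(Y\cap E)^2}M\Big(\frac{\theta-\theta'}L\Big)\,w^x(\theta)\,w^y(\theta')\,d\theta\,d\theta'.$$

By (4.2) the right-hand side is at most $M(0)\,\mathcal E(x,y)$. By Fatou's lemma its lower limit is at least this number. As $M(0)=\pi/6$, Theorem 3.1 yields (3.1).

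If $k<\infty$, then every $Y\cap E$ is a circle of length $2\pi k$. Its Fourier series shows that the kernel of $L^2m(D)^2$ tends uniformly to $1/(2\pi k)$. Monotone convergence gives $L^2Q(x,y)\to\mathcal E(x,y)/(2\pi k)$, which proves (3.2).

For the remaining claims we pass to a graph. Let $U$ be the closed unit disc with small open discs $B_j$ centered at the $a_j$ removed, so that $\varpi x$ and $\varpi y$ are interior points of $U$. Cut $U$ along $N$ disjoint smooth arcs which join the circles $\partial B_j$ transversally to the unit circle. The result is simply connected, so its lifts $U_v$ tile $\varpi^{-1}(U)$. Write $v\sim v'$ if two tiles meet along a cut. For a regular covering this defines a Cayley graph of $G$.

**Lemma 6.1.** *Let $X$ be any connected covering and $2\le q<\infty$. Suppose that*

$$\|b\|_{\ell^q}^2\le C\sum_{v\sim v'}|b(v)-b(v')|^2\qquad\text{for all }b\in\ell^2. \tag{6.1}$$

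*Then $\|f\|^2_{L^q(Y)}\le C'\langle Af,f\rangle$ for all real $f\in V$.*

*Proof.* Let $u=\Pi f$, let $b(v)$ be the mean of $u$ over $U_v$, and let $e(v)=\|\nabla u\|_{L^2(U_v)}$. The trace and Poincaré inequalities give

$$\|u-b(v)\|_{L^q(\partial U_v)}\le Ce(v).$$

Applied on a common cut, this implies $|b(v)-b(v')|\le C(e(v)+e(v'))$ for $v\sim v'$. Applied on $Y$, it gives $\|f\|_{L^q(Y)}\le C\|b\|_{\ell^q}+C\|e\|_{\ell^q}$. By (6.1) and $q\geq 2$, both terms are at most $C\|e\|_{\ell^2}$. ∎

By the Cauchy–Schwarz inequality and Lemma 4.2 it suffices to prove claims 1–3 for $x=y$.

*Proof of claims 2 and 3.* By Lemma A.2, inequality (6.1) holds for every $q>2$. Let $u$ be the function in $X_L$ which is harmonic off $Y$, equals $w^x$ on $Y$, and vanishes on the outer boundary. For $s>0$ put $f_s=\min\{w^x,s\}$. Since $\min\{u,s\}$ extends $f_s$,

$$\langle Af_s,f_s\rangle\le\int_{X_L}\nabla u\cdot\nabla\min\{u,s\}=\langle Tw^x,f_s\rangle=\langle F^x,f_s\rangle\le s.$$

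Lemma 6.1 now shows that $\{w^x>s\}$ has measure at most $C_qs^{-q/2}$. Using $q$ close to $2$ for $s\le1$, and $q$ large for $s>1$, we get

$$\sup_L\|w^x\|_{L^p(Y)}<\infty\qquad\text{for all }1<p<\infty.$$

If $k<\infty$, then (4.2) gives $\mathcal E(x,x)\le2\pi k\,\|w^x_\infty\|^2_{L^2}<\infty$. This is claim 2.

If $k=\infty$, we apply Young's inequality on each line. For $1<p\le2$ it gives

$$Q(x,x)\le CL^{-1-2/p}\sum_E\|w^x\|^2_{L^p(Y\cap E)}\le CL^{-1-2/p}\,\|w^x\|^2_{L^p(Y)}.$$

Since $p$ may be arbitrarily close to $1$, claim 3 follows from Lemma 4.2 and Theorem 3.1.

*Proof of claim 1.* In view of claim 2 we may assume $k=\infty$. Let $E_0$ be an end with stabilizer $\langle g_\infty\rangle$, and consider the covering $X'=\langle g_\infty\rangle\backslash X$ of $\Omega$. We mark the objects associated with $X'$ by primes.

The graph of $X'$ is the coset graph of $\langle g_\infty\rangle\backslash G$. By Lemma A.3 it satisfies (6.1) with $q=2$. Hence $A'\ge c$, and $T'\ge c(1+D')$ uniformly in $L$.

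The function $u_L(x)=\int_{Y\cap E_0}w^x\,d\theta$ is invariant under $g_\infty$. On $X'$ it is the Green potential of $d\theta$ on the image $Y_0'$ of $Y\cap E_0$, which is a circle of length $2\pi$. Thus $u_L=\Pi'T'^{-1}\mathbf 1_{Y_0'}$ in $X_0'$, and $u_L$ is bounded in $L^2(X_0')$ uniformly in $L$.

The mean value inequality, applied on disjoint discs around the points of the fiber over $\varpi x$, gives

$$\sum_{g\in\langle g_\infty\rangle\backslash G}u_L(gx)^2\le C.$$

As $L\to\infty$, $u_L(gx)$ increases to $h_{E_0}(gx)=h_{g^{-1}E_0}(x)$. Every end occurs exactly once, so $\mathcal E(x,x)\le C$. ∎

### 6.3. Proof of Corollary 3.3

Here $G$ is free of rank $N\ge2$ and $k=\infty$, so the limit (3.1) is finite. It remains to compute $h_E$.

We have $\varpi(\tau)=e^{-2\pi i\tau}(c_0+o(1))$ as $\operatorname{Im}\tau\to\infty$, with $c_0\neq0$. Let $E_0$ be the component of $\{|\varpi|>1\}$ which contains a half-plane $\{\operatorname{Im}\tau>s_0\}$. The rest of $E_0$ is relatively compact modulo $G_\infty$. Hence the function

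$$v(\tau)=2\pi\operatorname{Im}\tau-\mathbf 1_{E_0}(\tau)\log|\varpi(\tau)|$$

is bounded and tends uniformly to zero at the real axis. It satisfies $-\Delta v=d\theta|_{\partial E_0}$. By the Riesz decomposition, $v$ is the Green potential of this measure. So (4.2) gives $h_{E_0}(\tau)=2\pi\operatorname{Im}\tau$ on $X_0$.

The ends are the sets $g^{-1}E_0$ with $g\in G_\infty\backslash G$. The general formula therefore follows from (2.1) and (3.1).

For $\Omega=\mathbb C\setminus\{0,1\}$, let $\varpi(\tau)$ be the reciprocal of the modular lambda function evaluated at $2\tau$. The deck group is the level two congruence group acting on $2\tau$, and $\varpi=1/2$ at $2\tau=(1+i)/2$. The cosets correspond to bottom rows $\pm(2j,d)$ with $d$ odd and $\gcd(j,d)=1$. With $l=j+d$ we obtain

$$\sum_{G_\infty\backslash G}(\operatorname{Im}g\tau)^2=\frac1{32}\sum_{\substack{\gcd(j,l)=1\\ j+l\text{ odd}}}\frac1{(j^2+l^2)^2}.$$

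By Jacobi's two-square formula, the last sum taken without the coprimality condition equals $4\cdot\frac{\pi^2}8\,\mathcal K$. Imposing this condition divides it by $\sum_{d\ge1\text{ odd}}d^{-4}=\pi^4/96$. The Eisenstein series thus equals $3\mathcal K/(2\pi^2)$, and (1.1) follows. ∎

### 6.4. Proof of Theorem 3.4

Now $G=\mathbb Z^N$ and $k=\infty$. As in [Lo, KS], we decompose with respect to the characters of $G$. We keep the set $U$ of Section 6.2.

*Step 1: decomposition.* The set $\varpi^{-1}(B_j\setminus\{a_j\})$ is conformally a half-infinite cylinder over $Y_j=\varpi^{-1}(\partial B_j)$. The least energy of an extension of $f$ into it is therefore $\||\partial_\theta|^{1/2}f\|^2_{L^2(Y_j)}$, where $\theta$ is the angle around $a_j$. A logarithmic cut-off at the puncture shows that the minimizer is admissible in $H_0^1(X)$.

Let $\chi$ be a smooth radial probability density supported in a small disc around $x$, and let $u$ be its Green potential in $X_L$. By the mean value property, $u=w^x$ on $Y$. On $\varpi^{-1}(U)$ the function $u$ solves $\mathfrak t[u,v]=\int\chi\bar v$ for all $v\in H^1(\varpi^{-1}U)$. Here $\mathfrak t$ is the sum of the Dirichlet form, the boundary forms just described, and the form of $n(D)$ on $Y$.

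We add single-valued functions to the arguments $\arg(z-a_j)$ so as to obtain a smooth map $\vartheta:\varpi^{-1}(U)\to\mathbb R^N$ with these properties:

- $\vartheta(gx)=\vartheta(x)+2\pi g$;
- $\partial_\theta\vartheta_j=\delta_{jl}$ on $Y_l$, and $\partial_\theta\vartheta_j=1$ on $Y$.

The unitary Floquet transform

$$u_\alpha(z)=\sum_{\varpi x'=z}u(x')\,e^{-i\alpha\cdot\vartheta(x')},\qquad\alpha\in[-\tfrac12,\tfrac12]^N,$$

decomposes $\mathfrak t$ into the following forms on $H^1(U)$:

$$\mathfrak t_\alpha[v]=\int_U|\nabla v+i\,v\,\nabla(\alpha\cdot\vartheta)|^2+\sum_j\big\||{-i\partial_\theta}+\alpha_j|^{1/2}v\big\|_{L^2(\partial B_j)}^2+\big\|n(D_\beta)^{1/2}v\big\|^2_{L^2(S^1)},$$

where $D_\beta=|-i\partial_\theta+\beta|$ and $S^1$ is the unit circle. Thus

$$\mathfrak t_\alpha[u_\alpha,v]=\int\chi_\alpha\bar v,\qquad\omega^x_\alpha=m(D_\beta)\,u_\alpha|_{S^1},\qquad Q(x,y)=\int\!\!\int_{S^1}\omega_\alpha^x\,\overline{\omega^y_\alpha}\;d\theta\,d\alpha.$$

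*Step 2: fluxes away from zero.* Fix a small $\delta>0$. The diamagnetic and Poincaré inequalities give

$$\mathfrak t_\alpha[v]\ge\|\nabla|v|\|^2+\sum_j|\alpha_j|\,\|v\|^2_{L^2(\partial B_j)}\ge c\,|\alpha|\,\big\||v|\big\|_{H^1(U)}^2.$$

For $|\alpha|\ge\delta$ it follows that $\|\omega^x_\alpha\|\le C_\delta\,m(\operatorname{dist}(\beta,\mathbb Z))$. Since $\int_{\mathbb R}m^2=\pi^2/(3L^3)$, these $\alpha$ contribute $O(L^{-3})$ to $Q$.

*Step 3: small fluxes.* Let $|\alpha|\le\delta$ and $\sigma=|\alpha|+n(\beta)$. Note that $\sigma\le2\delta+1/L$. Write $u_\alpha=u_0+u_\perp$, where $u_0$ is constant and $u_\perp$ has mean zero on $S^1$. From the definition of $\mathfrak t_\alpha$ and the Poincaré inequality,

$$\mathfrak t_\alpha[1]=2\pi\sigma+O(\sigma^2),\qquad|\mathfrak t_\alpha[1,v]|\le C\sigma\|v\|_{H^1},\qquad\mathfrak t_\alpha[u_\perp]\ge c\|u_\perp\|_{H^1}^2.$$

Testing the equation with $u_\perp$ gives $\|u_\perp\|_{H^1}\le C(1+\sigma|u_0|)$. Testing it with $1$, and using $\int\chi_\alpha=e^{-i\alpha\cdot\vartheta(x)}+O(|\alpha|)$, we then find for $\delta$ small enough

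$$2\pi\sigma u_0=e^{-i\alpha\cdot\vartheta(x)}+O(\sigma),\qquad\|u_\perp\|_{H^1}\le C.$$

On functions of mean zero we have $D_\beta\ge1/2$. Hence $m(D_\beta)u_\perp$ is $O(e^{-L/2})$ in $L^2(S^1)$, and it is orthogonal to the constants. Moreover, $m(\beta)/\sigma=\Phi(L\alpha)$. Combining this with Step 2, we obtain, uniformly in $g$,

$$2\pi\,Q(x,gx)=\int_{|\alpha|\le\delta}\Phi(L\alpha)^2\big(e^{2\pi i\,g\cdot\alpha}+O(\sigma)\big)\,d\alpha+O(L^{-3}). \tag{6.2}$$

*Step 4: evaluation.* We use $\beta$ and $\alpha'=(\alpha_1,\dots,\alpha_{N-1})$ as coordinates. Since $\sigma\ge|\alpha'|+1/L$, we have for $j=1,2$

$$\int_{|\alpha|\le\delta}\frac{m(\beta)^2}{\sigma^j}\,d\alpha\le\frac{C}{L^3}\int_{|\alpha'|\le\delta}\frac{d\alpha'}{(|\alpha'|+1/L)^j}. \tag{6.3}$$

With $j=1$ this shows that the term $O(\sigma)$ in (6.2) contributes $O(L^{-3}\log L)$ if $N=2$, and $O(L^{-3})$ if $N\ge3$. By (2.1) and Theorem 3.1,

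$$\mathbb P(W_t=g)=2\pi Q(x,gx)+O(\varepsilon\,Q(x,x))$$

uniformly in $g$.

If $N=2$, we use the variables $\beta$ and $s=\alpha_1-\alpha_2$, in which $|\alpha|=\max\{|\beta|,|s|\}$. Integrating first in $s$, we get

$$\int_{\mathbb R^2}\Phi^2\,d\alpha=2\int_0^\infty\Big(\beta e^{-2\beta}+\frac{2\beta}{e^{2\beta}-1}\Big)d\beta=\frac12+\frac{\pi^2}6.$$

Rescaling $\alpha$ in (6.2) gives (3.3) and the first case of the theorem. The Fourier transform of $\Phi^2$ is continuous and vanishes at infinity, so (3.3) is not affected by the dilation made in Section 4.

If $N=3$ and $g$ is fixed, the exponential in (6.2) equals $1+O(\sigma)$. We have

$$\Phi(\alpha)^2=\frac{\beta^2}{\sinh^2\beta}\,\big(|\alpha|+\beta\coth\beta\big)^{-2},\qquad|\alpha|=|\alpha_1|+|\alpha_2|+|\alpha_1+\alpha_2|+O(|\beta|).$$

The unit ball of the norm $|\alpha_1|+|\alpha_2|+|\alpha_1+\alpha_2|$ is a hexagon of area $3/4$. For fixed $\beta$, the integral of $(|\alpha|+\beta\coth\beta)^{-2}$ in $\alpha'$ over $\{|\alpha|\le\delta L\}$ is therefore asymptotic to $\frac32\log L$. It is bounded by $C\log L$ uniformly in $\beta$. Dominated convergence yields

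$$2\pi Q(x,gx)\sim\frac{3}{2}\,\frac{\log L}{L^3}\int_{\mathbb R}\frac{\beta^2\,d\beta}{\sinh^2\beta}=\frac{\pi^2}2\,\frac{\log L}{L^3},$$

which is the second case.

If $N\ge4$, then (6.3) with $j=2$ shows that $Q(x,gx)=O(L^{-3})$. The limit (3.1) is thus finite, and (2.1) gives the third case. ∎

## Appendix A

We collect here three known results used above.

**Lemma A.1** (Grosswald, Ismail; see [I]). *For $\nu\ge0$ and $|\arg\lambda|<\pi$,*

$$\frac{K_{\nu-1}(\sqrt\lambda)}{\sqrt\lambda\,K_\nu(\sqrt\lambda)}=\frac2{\pi^2}\int_0^\infty\frac{ds}{s\,(\lambda+s)\,\big(J_\nu(\sqrt s)^2+Y_\nu(\sqrt s)^2\big)},$$

*where $J_\nu$ and $Y_\nu$ are the Bessel functions of the first and second kind.*

**Lemma A.2** (Gromov, Varopoulos; see [VSC, Chapter VI]). *If a finitely generated group is not virtually nilpotent, then its Cayley graphs satisfy (6.1) for every $2<q<\infty$.*

**Lemma A.3** ([BHV, Appendices F and G]). *Let $G$ be finitely generated and non-amenable, and let $G'$ be an amenable subgroup. Then $\ell^2(G'\backslash G)$ has no almost invariant vectors. Equivalently, the coset graph of $G'\backslash G$ satisfies (6.1) with $q=2$.*

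## References

[BHV] B. Bekka, P. de la Harpe, A. Valette, *Kazhdan's Property (T)*, Cambridge University Press, 2008.

[CDY] T. J. Christiansen, K. Datchev, M. Yang, Low energy resolvent asymptotics of the multipole Aharonov–Bohm Hamiltonian, arXiv:2408.03233.

[E] S. F. Edwards, Statistical mechanics with topological constraints: I, *Proc. Phys. Soc.* 91 (1967), 513–519.

[FOT] M. Fukushima, Y. Oshima, M. Takeda, *Dirichlet Forms and Symmetric Markov Processes*, 2nd ed., de Gruyter, 2011.

[GI] X. Geng, G. Iyer, Long time asymptotics of heat kernels and Brownian winding numbers on manifolds with boundary, *ALEA* 18 (2021), 1297–1323.

[GIS] A. Grigor'yan, S. Ishiwata, L. Saloff-Coste, Heat kernel estimates on connected sums of parabolic manifolds, arXiv:1608.01596.

[GK] G. Grillo, H. Kovařík, Weighted dispersive estimates for two-dimensional Schrödinger operators with Aharonov–Bohm magnetic field, *J. Differential Equations* 256 (2014), 3889–3911.

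[GTH] O. Giraud, A. Thain, J. H. Hannay, Shrunk loop theorem for the topology probabilities of closed Brownian (or Feynman) paths on the twice punctured plane, arXiv:nlin/0312047.

[I] M. E. H. Ismail, Bessel functions and the infinite divisibility of the Student $t$-distribution, *Ann. Probab.* 5 (1977), 582–585.

[Ka] A. Katsuda, Heat kernel and closed geodesic asymptotics for nilpotent coverings, arXiv:2607.13890.

[Ko] H. Kovařík, Large time behavior of the heat kernel of two-dimensional magnetic Schrödinger operators, arXiv:1007.1851.

[Kr] D. Krejčiřík, The improved decay rate for the heat semigroup with local magnetic field in the plane, arXiv:1101.1806.

[KS] M. Kotani, T. Sunada, Albanese maps and off diagonal long time asymptotics for the heat kernel, *Comm. Math. Phys.* 209 (2000), 633–670.

[LL] F. Ledrappier, S. Lim, Local limit theorem in negative curvature, *Duke Math. J.* 170 (2021), 1585–1681.

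[LM] T. J. Lyons, H. P. McKean, Winding of the plane Brownian motion, *Adv. Math.* 51 (1984), 212–225.

[Lo] J. Lott, Heat kernels on covering spaces and topological invariants, *J. Differential Geom.* 35 (1992), 471–510.

[MS] H. P. McKean, D. Sullivan, Brownian motion and harmonic functions on the class surface of the thrice punctured sphere, *Adv. Math.* 51 (1984), 203–211.

[PY] J. Pitman, M. Yor, Asymptotic laws of planar Brownian motion, *Ann. Probab.* 14 (1986), 733–779.

[Sa] I. Sauzedde, Homotopy and holonomy of the planar Brownian motion in a Poisson punctured plane, arXiv:2110.15816.

[Sp] F. Spitzer, Some theorems concerning 2-dimensional Brownian motion, *Trans. Amer. Math. Soc.* 87 (1958), 187–197.

[St] P. Šťovíček, The Green function for the two-solenoid Aharonov–Bohm effect, *Phys. Lett. A* 142 (1989), 5–10.

[VSC] N. Th. Varopoulos, L. Saloff-Coste, T. Coulhon, *Analysis and Geometry on Groups*, Cambridge University Press, 1992.
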